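\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\rvP}{\mathsf{P}}
\newcommand{\rve}{\mathsf{e}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{The Hardest-Pair Principle for Sequential Composite Hypothesis Testing under Probabilistic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
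\maketitle

\begin{abstract}
We study sequential tests between two convex families of distributions on a general alphabet, with a constraint on the probability that more than $n$ observations are needed. No test can beat the Neyman--Pearson bound for the hardest pair of distributions, one from each family. We prove that this bound is nearly attained for all convex families that are dominated or weakly compact. A single sequential test comes close to it under both hypotheses and at every deadline $n$. If the error probability is $e^{-A}$ and the probability of missing the deadline may grow by $\zeta$, the loss in $A$ is at most a universal constant times $A/n+\zeta^{-6}\log^5(n(A+2)/\zeta)$. No dimension, metric entropy, smoothness or moment parameter enters. As a consequence, we determine the second-order error exponent region when both hypotheses are composite and nonparametric. For bounded likelihood ratios we obtain a remainder $O(\log n)$ that does not depend on the alphabet. The main tool is a minimax argument that replaces a convex family by a short list of score functions.
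\end{abstract}

\section{Introduction}
A sequential test has a random sample size, and its user often needs a guarantee that it will probably finish by a deadline $n$. For two simple hypotheses, the smallest error probabilities compatible with such a guarantee can be read off from the law of a sum of $n$ log-likelihood ratios. For composite hypotheses, every pair of distributions, one from each hypothesis, gives a converse bound. The basic question is how much more must be paid for not knowing the pair. We show that for convex hypotheses the extra cost is only polylogarithmic, however large the hypotheses are.

\subsection{Related works}
For simple hypotheses, the sequential probability ratio test minimizes both expected sample sizes~\cite{wald}. Lalitha and Javidi~\cite{lalitha} required instead that the deadline be missed with exponentially small probability. Li and Tan~\cite{litan} held this probability at a constant $\epsilon$ and found the second-order term, which has the same form as Strassen's~\cite{strassen}. Our starting point is the work of Pan, Li and Tan~\cite{pan}, who treated a simple null hypothesis and a composite alternative by means of the generalized sequential probability ratio test~\cite{xiaoou}. Their second-order theorem needs a finite alphabet, a convex alternative, and smoothness and rank conditions at the point closest to the null.

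The reduction of a composite problem to a simple one is an older theme. Huber and Strassen~\cite{huber} proved an exact reduction, at all fixed sample sizes and levels, for families defined by $2$-alternating capacities. These include contamination and total variation neighborhoods, but a general convex family has no such structure. For general convex families, the known reductions use exponential moments. Le Cam~\cite{lecam} and Birg\'e~\cite{birge} bounded the minimax risk by a power of the largest Hellinger affinity; see also~\cite{gjn} and its sequential version~\cite{jn}. The same method shows that first-order error exponents are those of the hardest pair~\cite{bhlp,msw}, and it extends to sequential tests~\cite{modak}. Vera-Sig\"uenza and Esposito~\cite{vera} recently gave finite-sample R\'enyi bounds and the strong converse exponent. Exponential moments are too coarse at a fixed $\epsilon$. Even for a simple pair with relative entropy variance $V$, they give the second-order term $-\sqrt{2nV\log(1/\epsilon)}$ in place of $\sqrt{nV}\Phi^{-1}(\epsilon)$. Moreover, a loss of order $\sqrt n$ is unavoidable for any argument that also covers adaptively chosen distributions, as these arguments do (Remark~\ref{rem:adaptive}).

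Our test is built from e-variables, that is, nonnegative functions whose mean is at most one under a hypothesis. Gr\"unwald, de Heide and Koolen~\cite{ghk} and Larsson, Ramdas and Ruf~\cite{numeraire} identified the e-variables with the largest expected logarithm. Ram and Ramdas~\cite{ram} and Degenne and Serr\'e~\cite{degenne} obtained the optimal first-order rates against arbitrary, possibly nonconvex, null hypotheses. When the distribution that generates the data is known, one log-optimal e-variable also serves our purpose. When it ranges over a convex family, the whole law of the log e-variable must be controlled at every member, and controlling its mean is not enough (Example~\ref{ex:mean}). To our knowledge, no earlier result shows that the hardest pair governs general convex hypotheses at the second-order scale.

\subsection{Main contributions}
\begin{itemize}
\item Our main result, Theorem~\ref{thm:main}, is non-asymptotic. It gives nearly matching upper and lower bounds on the worst-case distribution function of the sample size, both in terms of simple pairs. The constant is universal, so the alphabet and the hypotheses may vary with $n$, and the log-likelihood ratios need not have any moments.
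\item We deduce the second-order region for two convex hypotheses on a general alphabet (Theorem~\ref{thm:second}). This contains the second-order region of~\cite{pan}, without its smoothness and rank conditions. With two composite hypotheses, the dispersion can depend on whether $\epsilon<1/2$. For bounded likelihood ratios the remainder is $O(\log n)$, uniformly in the alphabet (Theorem~\ref{thm:log}).
\item The technical core is Lemma~\ref{lem:reduce}. It produces a short list of e-variables such that, under each member of the family, some entry behaves like the likelihood ratio of a mixture of pairs. The passage from scalar to vector criteria in its proof is in the spirit of Blackwell's approachability theorem~\cite{blackwell}. To compare sums we match moments, as in~\cite{dp}, and use Lindeberg's replacement method.
\end{itemize}
We have not optimized the exponents $5$ and $6$, and we make no claim about computational efficiency.

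\subsection{Paper Outline}
Section~\ref{sec:form} sets up the problem. Section~\ref{sec:nonasym} states and proves the non-asymptotic bounds. Section~\ref{sec:second} derives the second-order results. The appendix contains the proofs of the lemmas, of Proposition~\ref{prop:pairs} and of Theorem~\ref{thm:log}.

\section{Problem Formulation}\label{sec:form}
Let $X_1,X_2,\ldots$ be i.i.d.\ with law $P$ on a measurable space $\calX$. We use the same letter for the law of the whole sequence. Given nonempty families $\Gamma_0$ and $\Gamma_1$ of probability measures, we test
\[
H_0:P\in\Gamma_0\qquad\text{against}\qquad H_1:P\in\Gamma_1 .
\]
A \emph{sequential test} $(\delta,\tau)$ consists of a stopping time $\tau$ and a decision $\delta\in\{0,1\}$ based on the data up to time $\tau$. Independent randomization is allowed. The error probabilities are
\[
\rvP_{i|1-i}:=\sup_{Q\in\Gamma_{1-i}}Q(\tau<\infty,\ \delta=i),\qquad i=0,1.
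\]
The \emph{probabilistic constraints} with deadline $n$ and tolerance $\epsilon\in(0,1)$ are
\begin{equation}\label{eq:constraints}
P(\tau>n)\le\epsilon\quad\text{and}\quad P(\tau<\infty)=1\qquad\text{for all }P\in\Gamma_0\cup\Gamma_1 .
\end{equation}

Our benchmarks involve only fixed-length tests $\phi:\calX^n\to[0,1]$ between two known distributions. For $B\ge0$, let
\begin{align*}
\rve_n(P,Q;B)&:=\min\{\E_P[1-\phi]:\ \E_Q[\phi]\le e^{-B}\},\\
D_H^\epsilon(P^n\|Q^n)&:=-\log\min\{\E_Q[\phi]:\ \E_P[1-\phi]\le\epsilon\}.
\end{align*}
Both minima are attained by Neyman--Pearson tests. The values for the \emph{hardest pair} are
\[
\rve_{i,n}(B):=\sup_{P\in\Gamma_i,\,Q\in\Gamma_{1-i}}\rve_n(P,Q;B),\qquad
B_i(n,\epsilon):=\inf_{P\in\Gamma_i,\,Q\in\Gamma_{1-i}}D_H^\epsilon(P^n\|Q^n).
\]
The function $\rve_{i,n}$ is nondecreasing, and $\rve_{i,n}(B)\le\epsilon$ if and only if $B\le B_i(n,\epsilon)$.

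Logarithms are natural, $\Phi$ is the standard normal distribution function, and $\|\cdot\|$ is the total variation norm. We write $D(P\|Q)$ and $V(P\|Q)$ for the mean and variance of $\log(dP/dQ)$ under $P$. The letter $C$ denotes a universal constant whose value may change from one occurrence to the next.

\section{Non-asymptotic Bounds}\label{sec:nonasym}
We make two assumptions.
\begin{itemize}
\item[(A1)] $\Gamma_0$ and $\Gamma_1$ are convex.
\item[(A2)] Either $\Gamma_0\cup\Gamma_1$ is dominated by a $\sigma$-finite measure, or $\calX$ is a Polish space and both families are weakly compact.
\end{itemize}
Neither can be omitted, as the following examples show.

\begin{example}[Convexity]
Let $\Gamma_0=\{\calN(0,1)\}$ and $\Gamma_1=\{\calN(1,1),\calN(-1,1)\}$. Then $B_0(n,1/2)=n/2+O(\log n)$. The log-likelihood ratio against the equal mixture of the two product alternatives is within $\log2$ of $n/2-|X_1+\dots+X_n|$. Its median under $H_0$ is below $n/2$ by a multiple of $\sqrt n$, so the composite problem is harder than every pair by that order.
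\end{example}

\begin{example}[Domination or compactness]
Let $\Gamma_0$ consist of the uniform law on $[0,1]$ and let $\Gamma_1$ consist of all finitely supported laws. Every pair is mutually singular. Yet $n$ uniform observations are approximated in total variation by $n$ draws from the empirical law of a much larger uniform sample, so no nontrivial test exists. See~\cite{testable} for more on this phenomenon.
\end{example}

\begin{theorem}\label{thm:main}
There is a universal constant $C_*$ with the following property. Put
\[
\Delta(n,A,\zeta):=C_*\left(\frac An+\frac1{\zeta^{6}}\log^5\frac{n(A+2)}{\zeta}\right).
\]
Assume (A1) and (A2), and let $A_0,A_1>0$.
\begin{enumerate}
\item[(a)] There is a nonrandomized sequential test with $\rvP_{i|1-i}\le e^{-A_i}$ for $i=0,1$ such that, simultaneously for $i=0,1$, all $n\ge1$ and all $\zeta\in(0,1/2]$,
\begin{equation}\label{eq:upper}
\sup_{P\in\Gamma_i}P(\tau>n)\le \rve_{i,n}\big(A_i+\Delta(n,A_i,\zeta)\big)+\zeta .
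\end{equation}
\item[(b)] Every sequential test with $\rvP_{i|1-i}\le e^{-A_i}$ for $i=0,1$ satisfies, for $i=0,1$ and all $n\ge1$,
\begin{equation}\label{eq:lower}
\sup_{P\in\Gamma_i}P(\tau>n)\ge \rve_{i,n}(A_i)-e^{-A_{1-i}} .
\end{equation}
\end{enumerate}
\end{theorem}

Part (b) is elementary, and the content of the theorem is part (a). In the usual regime $A_i$ is of order $n$, and $\rve_{i,n}$ rises from $0$ to $1$ over a window of width $\sqrt n$. For fixed $\zeta$, the gap $\Delta$ is only $O(\log^5n)$. The test does not depend on $n$, so it is nearly optimal for all quantiles of the sample size at once. In terms of the constraints~\eqref{eq:constraints}, the theorem takes the following form.

\begin{corollary}\label{cor:constraints}
Assume (A1) and (A2).
\begin{enumerate}
\item[(a)] Let $0<\zeta<\min\{\epsilon,1/2\}$. If $A_0,A_1>0$ and $A_i+\Delta(n,A_i,\zeta)\le B_i(n,\epsilon-\zeta)$ for $i=0,1$, then some test satisfies~\eqref{eq:constraints} and $\rvP_{i|1-i}\le e^{-A_i}/(1-\epsilon)$ for $i=0,1$.
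\item[(b)] If a test satisfies~\eqref{eq:constraints} and $\epsilon+\rvP_{1-i|i}<1$, then $-\log\rvP_{i|1-i}\le B_i(n,\epsilon+\rvP_{1-i|i})$.
\end{enumerate}
\end{corollary}

\subsection{Proof of Achievability of Theorem~\ref{thm:main}}\label{sec:ach}
Fix $i$ and write $\calP=\Gamma_i$, $\calQ=\Gamma_{1-i}$ and $\rve_n=\rve_{i,n}$. The main step concerns a single deadline.

\begin{proposition}\label{prop:list}
There is a universal constant $C_0\ge1$ such that, under (A1) and (A2), the following holds for all integers $n,T\ge1$ and all $\zeta\in(0,1/2]$. There is a finite set $\calF$ of measurable functions $f:\calX\to(0,\infty)$ such that
\begin{enumerate}
\item[(i)] $\E_Q[f(X_1)]\le1$ for all $f\in\calF$ and $Q\in\calQ$;
\item[(ii)] $\log|\calF|\le C_0\zeta^{-6}\log^5(nT/\zeta)$;
\item[(iii)] for every $P\in\calP$, some $f\in\calF$ satisfies
\[
P\Big(\prod_{k=1}^nf(X_k)<e^T\Big)\le\rve_n\Big(T+C_0\Big(\frac Tn+\log\frac n\zeta\Big)\Big)+C_0\zeta .
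\]
\end{enumerate}
\end{proposition}

We work with discretized log-likelihood ratios. Given $n$ and an integer $N\ge1$, let
\[
\calZ:=\{0,1,\ldots,N\},\qquad \psi(z):=\frac1{2n}e^{(z-1)/n}.
\]
For a distribution $\kappa$ on $\calZ$, write $\kappa(u)$ for the mean of a function $u$, $\bar\kappa(x):=\kappa([x,\infty))$ for the upper tail, and $\kappa^{*n}$ for the law of a sum of $n$ independent copies. A \emph{score} is a Markov kernel $s$ from $\calX$ to $\calZ$, and $Ps$ is the law of its output when its input has law $P$. A score is \emph{valid} if $(Qs)(\psi)\le1$ for all $Q\in\calQ$. Convex combinations of valid scores are valid.

For $(P,Q)\in\calP\times\calQ$, let $\ell_{P,Q}\in[-\infty,\infty]$ be the logarithm of the ratio of the densities of $P$ and $Q$ with respect to $P+Q$, and let
\[
Z_{P,Q}:=\min\big\{N,\max\{0,\lfloor n(\ell_{P,Q}+\log 2n)\rfloor\}\big\}.
\]
Let $\kappa_{P,Q}$ be the law of $Z_{P,Q}$ under $P$. Let $K$ be the closed convex hull of all the $\kappa_{P,Q}$. The first lemma says that no law in $K$ is worse than the hardest pair.

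\begin{lemma}\label{lem:bench}
For all $\kappa\in K$, $0<t\le N$ and $B\ge0$,
\[
\kappa^{*n}([0,t))\le\rve_n(B)+\exp(t/n+1-n\log2n-B).
\]
\end{lemma}

The second lemma provides a short list of valid scores. Under each $P$, one of them imitates some law in $K$. Any given functionals are matched additively, and all upper tails are matched multiplicatively from below.

\begin{lemma}\label{lem:reduce}
Let $d\ge1$, $v_1,\ldots,v_d:\calZ\to[0,1]$ and $\gamma,\eta\in(0,1)$. Let $r$ be the least integer with $(1-\gamma)^r\le\eta$, and put $m=d+r+2$. There is a set $\calS$ of valid scores with
\[
\log|\calS|\le Cm^2\log(mN/\eta)
\]
such that for every $P\in\calP$ there are $s\in\calS$ and $\kappa\in K$ for which $\kappa'=Ps$ satisfies
\[
\max_j|\kappa'(v_j)-\kappa(v_j)|\le5\eta\qquad\text{and}\qquad \bar\kappa'(x)\ge(1-2\gamma)\bar\kappa(x)-5\eta\quad\text{for all }x .
\]
\end{lemma}

The third lemma shows that very few functionals are needed to compare sums. Moments control the frequent small values, and tails control the rare large ones.

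\begin{lemma}\label{lem:compare}
Let $\zeta\in(0,1/2]$, $t>0$, $w=8t/n$ and $p=\lceil\log(n/\zeta)\rceil$. Let $\Sigma=\{w,2w,\ldots,2^Jw\}$, where $J\ge0$ is the least integer with $2^Jw>N$. Put
\[
v_{j,\sigma}(z):=(z/\sigma)^j\,\ind\{z<\sigma\},\qquad 0\le j<p,\quad\sigma\in\Sigma .
\]
Suppose that two distributions $\kappa,\kappa'$ on $\calZ$ satisfy
\begin{align}
|\kappa'(v_{j,\sigma})-\kappa(v_{j,\sigma})|&\le(\zeta/n)^2&&\text{for all }j,\sigma,\label{eq:mom}\\
\bar\kappa'(x)&\ge(1-\zeta^3)\bar\kappa(x)-(\zeta/n)^2&&\text{for all }x.\label{eq:tail}
\end{align}
Then $\kappa'^{*n}([0,t))\le\kappa^{*n}([0,t+20w))+C\zeta$.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:bench}--\ref{app:compare}.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:list}]
Put
\[
t=n\big(T+\log(1/\zeta)+1+n\log2n\big),\qquad w=8t/n,\qquad N=\lceil t+20w\rceil .
\]
With this choice, $\sum_{k=1}^nz_k\ge t$ if and only if $\prod_{k=1}^n\psi(z_k)\ge e^T/\zeta$. Apply Lemma~\ref{lem:reduce} to the functions $v_{j,\sigma}$, with $\gamma=\zeta^3/2$ and $\eta=(\zeta/n)^2/5$. Since $N/w\le n/8+21$, we have
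\[
d\le C\log^2(n/\zeta),\qquad m\le C\zeta^{-3}\log^2(n/\zeta),\qquad \log(mN/\eta)\le C\log(nT/\zeta).
\]
Let $\calF$ consist of the functions $f_s(x)=\sum_zs(z|x)\psi(z)$ with $s\in\calS$. Then (i) and (ii) hold.

Fix $P\in\calP$, and take $s$ and $\kappa$ from Lemma~\ref{lem:reduce}. Given the observations, draw $Z_k\sim s(\cdot|X_k)$ independently. The $Z_k$ are i.i.d.\ with law $Ps$. Lemma~\ref{lem:compare}, followed by Lemma~\ref{lem:bench} at $t+20w$, gives
\[
\Pr\Big(\prod_{k=1}^n\psi(Z_k)<e^T/\zeta\Big)\le\rve_n(B)+C\zeta,
\]
where
\[
B=\frac{t+20w}n+1-n\log2n+\log\frac1\zeta
=T+2+2\log\frac1\zeta+\frac{160t}{n^2}\le T+C\Big(\frac Tn+\log\frac n\zeta\Big).
\]
The conditional mean of $\prod_k\psi(Z_k)$ given the observations is $\prod_kf_s(X_k)$. Markov's inequality therefore yields
\begin{equation}\label{eq:derand}
P\Big(\prod_{k=1}^nf_s(X_k)<e^T\Big)\le\Pr\Big(\prod_{k=1}^n\psi(Z_k)<e^T/\zeta\Big)+\zeta ,
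\end{equation}
which proves (iii).
\end{IEEEproof}

We now construct the test. Let $\calF_{n,T,j}$ be the set given by Proposition~\ref{prop:list} with $\zeta=2^{-j}$, and define
\[
M^{(i)}_k:=\sum_{n,T,j\ge1}\frac{1}{n(n+1)\,T(T+1)\,j(j+1)\,|\calF_{n,T,j}|}\sum_{f\in\calF_{n,T,j}}\prod_{l=1}^kf(X_l).
\]
Under every $Q\in\Gamma_{1-i}$, this is a nonnegative supermartingale with $M_0^{(i)}=1$. Construct it for both values of $i$. Stop at the first $k$ for which $M^{(i)}_k\ge e^{A_i}$ for some $i$, and decide for the smallest such $i$. Ville's maximal inequality gives $\rvP_{i|1-i}\le e^{-A_i}$.

To prove~\eqref{eq:upper}, fix $n$ and $\zeta$, and write $A=A_i$ and $\Lambda=\log(n(A+2)/\zeta)\ge1$. Let $j$ be the least positive integer with $C_02^{-j}\le\zeta$, so that $2^j\le2C_0/\zeta$. Let $T=\lceil A+C_1\zeta^{-6}\Lambda^5\rceil$, with $C_1\ge1$ to be chosen. Then $T\le(A+2)C_1\zeta^{-6}\Lambda^5$, and hence
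\[
\log(nT2^j)\le\big(12+\log(2C_0C_1)\big)\Lambda .
\]
By (ii), each $f\in\calF_{n,T,j}$ enters $M^{(i)}$ with weight at least $\exp(-C(1+\log C_1)^5\zeta^{-6}\Lambda^5)$. For a large enough universal $C_1$, this weight is at least $e^{A-T}$. Thus $\prod_{k\le n}f(X_k)\ge e^T$ implies $M_n^{(i)}\ge e^A$, and so $\tau\le n$. Now~\eqref{eq:upper} follows from (iii), because $T+C_0(T/n+\log(n2^j))\le A+\Delta(n,A,\zeta)$ for a universal $C_*$.

For Corollary~\ref{cor:constraints}(a), note that this test stops by time $n$ with probability at least $1-\epsilon$ under both hypotheses. Whenever it has not stopped after $n$ observations, discard them and start again. The number of rounds is finite almost surely and has mean at most $1/(1-\epsilon)$. The error probabilities grow by at most this factor.

\subsection{Proof of Converse of Theorem~\ref{thm:main}}
Given a sequential test, let $\phi$ be the conditional probability of $\{\tau\le n,\ \delta=i\}$ given $X_1,\ldots,X_n$. For all $P\in\Gamma_i$ and $Q\in\Gamma_{1-i}$,
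\[
\E_Q[\phi]\le\rvP_{i|1-i},\qquad \E_P[1-\phi]\le P(\tau>n)+\rvP_{1-i|i}.
\]
Both~\eqref{eq:lower} and Corollary~\ref{cor:constraints}(b) follow from the definitions of $\rve_{i,n}$ and $B_i$.

\section{Second-order Asymptotics}\label{sec:second}
Corollary~\ref{cor:constraints} reduces the asymptotics of the composite problem to those of $B_i(n,\epsilon)$. We now work these out for fixed families in the Gaussian regime.

\subsection{Other Assumptions and Preliminary Results}
Let $D_i:=\inf\{D(P\|Q):P\in\Gamma_i,\ Q\in\Gamma_{1-i}\}$. We add the following condition.
\begin{itemize}
\item[(A3)] For $i=0,1$, we have $0<D_i<\infty$, and there is a measurable $\ell_i:\calX\to\mathbb{R}$ such that $\ell_i^2$ is uniformly integrable over $P\in\Gamma_i$ and
\[
\E_Q[e^{\ell_i}]\le1\quad\text{for all }Q\in\Gamma_{1-i},\qquad \E_P[\ell_i]\ge D_i\quad\text{for all }P\in\Gamma_i .
\]
\end{itemize}
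The two inequalities are the first-order optimality conditions for the log-likelihood ratio of a closest pair. A closest pair need not exist, however, and no moments are required of the other log-likelihood ratios. We measure how far a pair is from being closest by
\[
\rho_i(P,Q):=\E_P[\ell_i]-D_i+\|P-e^{\ell_i}Q\|,\qquad P\in\Gamma_i,\ Q\in\Gamma_{1-i}.
\]
The measure $e^{\ell_i}Q$ has mass at most one. Pinsker's inequality, applied after adding a point that carries the missing mass, gives
\[
D(P\|Q)\ge\E_P[\ell_i]+\tfrac12\|P-e^{\ell_i}Q\|^2 .
\]
Hence $\inf\rho_i=0$, and we may define
\[
V_i^+:=\lim_{\eta\downarrow0}\ \sup_{\rho_i(P,Q)\le\eta}\Var_P[\ell_i],\qquad
V_i^-:=\lim_{\eta\downarrow0}\ \inf_{\rho_i(P,Q)\le\eta}\Var_P[\ell_i].
\]
Let $V_{i,\epsilon}=V_i^+$ for $\epsilon<1/2$ and $V_{i,\epsilon}=V_i^-$ for $\epsilon\ge1/2$. This parallels the definition of the $\epsilon$-dispersion of a channel~\cite{ppv}. The function
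\[
g_i(\epsilon):=\sqrt{V_{i,\epsilon}}\,\Phi^{-1}(\epsilon)
\]
is continuous on $(0,1)$.

\begin{example}[Finite alphabets]\label{ex:finite}
Let $\Gamma_0$ and $\Gamma_1$ be disjoint compact convex subsets of the open probability simplex. Let $\ell_i$ be the log-likelihood ratio of a pair attaining $D_i$. Differentiating along line segments gives (A3). The zeros of $\rho_i$ are exactly the pairs attaining $D_i$, so $V_i^+$ and $V_i^-$ are the largest and smallest values of $V(P\|Q)$ over those pairs. If one family is a singleton, as in~\cite{pan}, the minimizer is unique and $V_i^+=V_i^-$.

In general the two values differ. Take pairs $(P_1,Q_1)$ and $(P_2,Q_2)$ of positive distributions on two disjoint alphabets, with equal relative entropies and unequal relative entropy variances. Let $\Gamma_0$ and $\Gamma_1$ consist of the mixtures $\lambda P_1+(1-\lambda)P_2$ and $\lambda Q_1+(1-\lambda)Q_2$ with $\lambda\in[1/4,3/4]$. Every pair with equal weights attains $D_0$, and so $V_0^-<V_0^+$.
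\end{example}

\begin{example}[A nonparametric alternative]\label{ex:mean}
Let $\Gamma_0$ consist of the uniform law on $[0,1]$. Let $\Gamma_1$ consist of all laws on $[0,1]$ with mean at least $b\in(1/2,1)$. Conditions (A1) and (A2) hold. Condition (A3) holds with
\[
\ell_0(x)=\log(1+\lambda(b-x)),\qquad \ell_1(x)=\theta x-\log\int_0^1e^{\theta y}\,dy .
\]
Here $\lambda\in(0,1/(1-b))$ maximizes $\int_0^1\ell_0$, and $\theta>0$ is such that the law $P^*$ with density $e^{\ell_1}$ has mean $b$. We obtain $V_1^\pm=\theta^2\Var_{P^*}[X_1]$.

The generalized likelihood ratio is infinite after one observation, so the test of~\cite{pan} is not available. The sequential probability ratio test based on $\ell_1$ is not second-order optimal for $\epsilon<1/2$. Indeed, under the Bernoulli law with mean $b$, its increments have the same mean $D_1$ but the larger variance $\theta^2b(1-b)$.
\end{example}

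\begin{proposition}\label{prop:pairs}
Under (A3), $B_i(n,\epsilon)=nD_i+\sqrt n\,g_i(\epsilon)+o(\sqrt n)$ for every $\epsilon\in(0,1)$.
\end{proposition}
The proof is in Appendix~\ref{app:pairs}. Since $B_i(n,\cdot)$ is nondecreasing and $g_i$ is continuous, it follows that
\begin{equation}\label{eq:moving}
B_i(n,\epsilon_n)=nD_i+\sqrt n\,g_i(\epsilon)+o(\sqrt n)\qquad\text{whenever }\epsilon_n\to\epsilon\in(0,1).
\end{equation}

\subsection{Definition and Main Results}
Call $(G_0,G_1)\in\mathbb{R}^2$ \emph{$\epsilon$-achievable} if there are tests $(\delta_n,\tau_n)$ that satisfy~\eqref{eq:constraints} for all large $n$ and
\[
G_i\le\liminf_{n\to\infty}\frac1{\sqrt n}\Big(\log\frac1{\rvP_{i|1-i}(\delta_n,\tau_n)}-nD_i\Big),\qquad i=0,1.
\]

\begin{theorem}\label{thm:second}
Under (A1)--(A3), for every $\epsilon\in(0,1)$, the set of $\epsilon$-achievable pairs is
\[
\Big\{(G_0,G_1):\ G_i\le\sqrt{V_{i,\epsilon}}\,\Phi^{-1}(\epsilon)\ \text{ for }i=0,1\Big\}.
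\]
\end{theorem}

When the likelihood ratios are bounded, the remainder can be made logarithmic. The method of types would give a remainder proportional to the alphabet size, whereas ours does not depend on it. Let
\[
\Psi_i(n,\epsilon):=\inf_{P\in\Gamma_i,\,Q\in\Gamma_{1-i}}\Big[nD(P\|Q)+\sqrt{nV(P\|Q)}\,\Phi^{-1}(\epsilon)\Big].
\]

\begin{theorem}\label{thm:log}
Assume (A1) and $\min\{D_0,D_1\}\ge D_*>0$. Assume also that every $P\in\Gamma_0$ and $Q\in\Gamma_1$ are mutually absolutely continuous, with $|\log(dP/dQ)|\le L$. There is a constant $c$, depending only on $(L,D_*,\epsilon)$, such that the following hold for $n\ge c$.
\begin{enumerate}
\item[(a)] Some test satisfies~\eqref{eq:constraints} and $-\log\rvP_{i|1-i}\ge\Psi_i(n,\epsilon)-c\log n$ for $i=0,1$.
\item[(b)] Every test that satisfies~\eqref{eq:constraints} and has both error probabilities at most $n^{-1/2}$ satisfies $-\log\rvP_{i|1-i}\le\Psi_i(n,\epsilon)+c\log n$ for $i=0,1$.
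\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:log}.

\begin{remark}\label{rem:adaptive}
The hardest-pair principle fails if the distribution may be chosen adaptively from the family. Consider the families with $V_0^-<V_0^+$ in Example~\ref{ex:finite}. An adversary uses a pair attaining $D_0$ for $n/2$ steps. It then switches to the pair of smallest variance if the log-likelihood ratio is below its mean, and to the pair of largest variance otherwise. This imitates the timid/bold strategy of~\cite{wsa}. By the central limit theorem, the probability under $H_0$ that the final log-likelihood ratio is below $nD_0$ tends to
\[
\frac12+\frac12\,\E\Big[\Phi\big(|Y|/\sqrt{V_0^-}\big)-\Phi\big(|Y|/\sqrt{V_0^+}\big)\Big]>\frac12,
\]
where $Y$ is a nondegenerate centered Gaussian variable. The median is therefore below $nD_0$ by a multiple of $\sqrt n$, while $B_0(n,1/2)=nD_0+o(\sqrt n)$.
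\end{remark}

\subsection{Proof of the Achievability Part of Theorem~\ref{thm:second}}
Take $\zeta=n^{-1/14}$ and $A_i=B_i(n,\epsilon-\zeta)-n^{9/20}$. By~\eqref{eq:moving},
\[
A_i=nD_i+\sqrt n\,g_i(\epsilon)+o(\sqrt n).
\]
Thus $\Delta(n,A_i,\zeta)=O(n^{3/7}\log^5n)$, which is at most $n^{9/20}$ for large $n$. Corollary~\ref{cor:constraints}(a) shows that the corner point $(g_0(\epsilon),g_1(\epsilon))$ is $\epsilon$-achievable.

\subsection{Proof of the Converse Part of Theorem~\ref{thm:second}}
Suppose that $(G_0,G_1)$ is $\epsilon$-achievable. Since $D_0,D_1>0$, both error probabilities tend to zero. Corollary~\ref{cor:constraints}(b) and~\eqref{eq:moving} give
\[
-\log\rvP_{i|1-i}\le B_i(n,\epsilon+o(1))=nD_i+\sqrt n\,g_i(\epsilon)+o(\sqrt n).
\]
Hence $G_i\le g_i(\epsilon)$.

\appendix
\renewcommand{\thesubsection}{\Alph{subsection}}
Throughout the appendix, $i$ is fixed and we use the notation of Section~\ref{sec:ach}.

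\subsection{Proof of Lemma~\ref{lem:bench}}\label{app:bench}
The map $\kappa\mapsto\kappa^{*n}([0,t))$ is continuous. It therefore suffices to treat a finite mixture $\kappa=\sum_j\omega_j\kappa_{P_j,Q_j}$ with positive weights. Define the \emph{labelled pair}
\[
\tilde P(j,dx)=\omega_jP_j(dx),\qquad \tilde Q(j,dx)=\omega_jQ_j(dx).
\]
Its log-likelihood ratio at $(j,x)$ is $\ell_{P_j,Q_j}(x)$, and $Z_{P_j,Q_j}(x)$ has law $\kappa$ under $\tilde P$. By (A1), the $\calX$-marginals of $\tilde P$ and $\tilde Q$ belong to $\calP$ and $\calQ$. So there is a test $\phi$, which ignores the labels, with $\E_{\tilde P}[1-\phi]\le\rve_n(B)$ and $\E_{\tilde Q}[\phi]\le e^{-B}$.

Let $\ell_k$ and $Z_k$ be the values of these two functions at the $k$th labelled observation. If $\sum_kZ_k<t$, then every $Z_k<N$, and hence $Z_k>n(\ell_k+\log2n)-1$. This gives $\sum_k\ell_k\le b:=t/n+1-n\log2n$. Finally,
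\[
\tilde P\Big(\sum_k\ell_k\le b\Big)\le\E_{\tilde P}[1-\phi]+e^b\,\E_{\tilde Q}[\phi]\le\rve_n(B)+e^{b-B}.
\]

\subsection{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}
We use the following form of Fan's minimax theorem~\cite{fan}. Suppose that a real function on a product of two convex sets is affine in each variable, that one of the sets is compact Hausdorff, and that the function is continuous in that variable. Then the infimum over one variable and the supremum over the other may be interchanged.

\emph{Step 1: One criterion.} We claim that for every $u:\calZ\to\mathbb{R}$ there is a valid score $s_u$ such that
\begin{equation}\label{eq:su}
(Ps_u)(u)\ge c_u-\eta\quad\text{for all }P\in\calP,\qquad\text{where }c_u:=\min_{\kappa\in K}\kappa(u).
\end{equation}
Let $b=e^{-1/n}(1+\frac1{2n})<1$. Since $\psi(Z_{P,Q})\le e^{-1/n}(e^{\ell_{P,Q}}+\frac1{2n})$, we have $\E_Q[\psi(Z_{P,Q})]\le b$. By (A1), the set of pairs of measures
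\[
\mathcal{M}:=\{(\lambda P,(1-\lambda)Q):\ \lambda\in[0,1],\ P\in\calP,\ Q\in\calQ\}
\]
is convex. The function
\[
H\big(s;\lambda P,(1-\lambda)Q\big):=\lambda\big[c_u-(Ps)(u)\big]+(1-\lambda)\big[(Qs)(\psi)-b\big]
\]
is affine in the score $s$ and affine on $\mathcal{M}$. At each point of $\mathcal{M}$, the deterministic score $Z_{P,Q}$ makes it nonpositive. Thus $\sup_{\mathcal M}\inf_sH\le0$.

In the dominated case, with dominating measure $\mu$, the scores form a weak-$*$ compact convex subset of $L^\infty(\mu)^{N+1}$, and $H$ is weak-$*$ continuous in $s$. In the weakly compact case, $\mathcal M$ is weakly compact and we restrict to continuous scores, for which $H$ is continuous on $\mathcal M$. This restriction does not change $\inf_sH$. Indeed, any score can be approximated in $L^1(P+Q)$ by a bounded continuous map into $\mathbb{R}^{N+1}$, which can then be projected onto the simplex.

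In both cases Fan's theorem gives a score $s_u$ with $\sup_{\mathcal M}H(s_u;\cdot)\le\min\{\eta,1-b\}$. Taking $\lambda=1$ gives~\eqref{eq:su}, and taking $\lambda=0$ shows that $s_u$ is valid.

\emph{Step 2: All criteria at once.} Let $\calU$ be the set of functions $\sum_{j=1}^d\tilde a_jv_j+\tilde h$, where each $\tilde a_j$ is a multiple of $\eta/d$ in $[-1,1]$, and $\tilde h$ is a nondecreasing function on $\calZ$ with values in
\[
\{0\}\cup\{(1-\gamma)^l:0\le l\le r\}.
\]
Such an $\tilde h$ is determined by the first point at which it reaches each of the $r+1$ positive levels. Hence
\begin{equation}\label{eq:countU}
|\calU|\le(2d/\eta+1)^d(N+2)^{r+1}.
\end{equation}

Fix $P\in\calP$, and let $K_P$ be the convex hull of $\{Ps_u:u\in\calU\}$. For $(\kappa,\nu)\in K\times K_P$, $a\in[-1,1]^d$ and nondecreasing $h:\calZ\to[0,1]$, put
\[
G(\kappa,\nu;a,h):=\sum_{j=1}^da_j\big[\kappa(v_j)-\nu(v_j)\big]+(1-\gamma)\kappa(h)-\nu(h).
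\]
Given $(a,h)$, round each $a_j$ toward zero to an allowed value $\tilde a_j$, and round $h$ down to an allowed function $\tilde h$. Then $|a_j-\tilde a_j|\le\eta/d$ and $(1-\gamma)h-\eta\le\tilde h\le h$. With $u=\sum_j\tilde a_jv_j+\tilde h\in\calU$, it follows that
\[
G(\kappa,\nu;a,h)\le\kappa(u)-\nu(u)+2\eta .
\]
Choosing $\nu=Ps_u$ and $\kappa$ with $\kappa(u)=c_u$ makes the right side at most $3\eta$, by~\eqref{eq:su}.

The function $G$ is affine in $(\kappa,\nu)$ and in $(a,h)$, and both range over compact convex sets of finite dimension. By the minimax theorem, a single pair $(\kappa,\nu)\in K\times K_P$ satisfies $G\le3\eta$ for all $(a,h)$. Taking first $h=0$, and then $a=0$ and $h=\ind\{\cdot\ge x\}$, we obtain
\begin{equation}\label{eq:step2}
\max_j|\nu(v_j)-\kappa(v_j)|\le3\eta,\qquad \bar\nu(x)\ge(1-\gamma)\bar\kappa(x)-3\eta\quad\text{for all }x .
\end{equation}

\emph{Step 3: A sparse mixture.} For $0\le l\le r$, let $z_l$ be the largest $z\in\calZ$ with $\bar\nu(z)\ge(1-\gamma)^l$. By Carath\'eodory's theorem, there is a mixture $\nu'$ of at most $m=d+r+2$ of the laws $Ps_u$ such that $\nu'(v_j)=\nu(v_j)$ for all $j$ and $\bar\nu'(z_l)=\bar\nu(z_l)$ for all $l$.

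Let $z\in\calZ$. If $\bar\nu(z)\ge(1-\gamma)^r$, take the least $l\ge0$ with $(1-\gamma)^l\le\bar\nu(z)$. Then $z\le z_l$, and so
\[
\bar\nu'(z)\ge\bar\nu'(z_l)\ge(1-\gamma)^l\ge(1-\gamma)\bar\nu(z).
\]
Otherwise $\bar\nu(z)<\eta$. In either case $\bar\nu'(z)\ge(1-\gamma)\bar\nu(z)-\eta$, and this extends to all real arguments.

Round the weights of $\nu'$ to multiples of $1/\lceil m/\eta\rceil$ that sum to one. This can be done while changing the mean of every $[0,1]$-valued function by at most $\eta$. In view of~\eqref{eq:step2}, the resulting law $\kappa'$ satisfies both conclusions of the lemma.

Finally, let $\calS$ be the set of all mixtures of at most $m$ of the scores $s_u$, $u\in\calU$, with such weights. This set does not depend on $P$, its members are valid, and $\kappa'=Ps$ for some $s\in\calS$. Its cardinality is at most $(|\calU|(\lceil m/\eta\rceil+1))^m$, so~\eqref{eq:countU} gives the stated bound.

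\subsection{Proof of Lemma~\ref{lem:compare}}\label{app:compare}
Let $S\sim\kappa^{*n}$ and $S'\sim\kappa'^{*n}$. Let $\sigma$ be the smallest element of $\Sigma$ with
\begin{equation}\label{eq:sigma}
n\bar\kappa(\sigma)\le\zeta^{-2}.
\end{equation}
It exists because $\bar\kappa(2^Jw)=0$.

\emph{Step 1: Comparison at scale $\sigma$.} Let $U$ be a sum of $p$ independent uniform variables on $[0,20\sigma/p]$, and put $\varphi(x)=\Pr(x<t+U)$. Then $\varphi$ is nonincreasing and
\[
\ind\{x<t\}\le\varphi(x)\le\ind\{x<t+20\sigma\}.
\]
Differentiating a convolution with the uniform density on an interval of length $h$ produces a difference quotient with step $h$. Hence $\varphi^{(p-1)}$ is Lipschitz, and $|\varphi^{(j)}|\le(p/(10\sigma))^j$ for $0\le j\le p$, almost everywhere when $j=p$.

For any random variable $Y$, the function $g(z)=\E[\varphi(z+Y)]$ is nonincreasing, takes values in $[0,1]$, and obeys the same derivative bounds. Write $g=g_1+g_2$, where
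\[
g_1(z)=\big(g(z)-g(\sigma)\big)\ind\{z<\sigma\},\qquad g_2(z)=g(\max\{z,\sigma\}).
\]
Taylor's theorem at $0$ shows that, on $\calZ$, the function $g_1$ is within $(p/10)^p/p!\le e^{-p}\le\zeta/n$ of a combination $\sum_{j<p}a_jv_{j,\sigma}$ with $|a_j|\le(p/10)^j/j!$. Since $\sum_j|a_j|\le e^{p/10}\le2n/\zeta$, condition~\eqref{eq:mom} gives
\[
\kappa'(g_1)-\kappa(g_1)\le4\zeta/n .
\]
Next, $g_2(z)=g(\sigma)-\int_\sigma^\infty\ind\{z\ge x\}|g'(x)|\,dx$. By~\eqref{eq:tail} and~\eqref{eq:sigma},
\[
\kappa'(g_2)-\kappa(g_2)=\int_\sigma^\infty\big(\bar\kappa(x)-\bar\kappa'(x)\big)|g'(x)|\,dx\le\zeta^3\bar\kappa(\sigma)+(\zeta/n)^2\le2\zeta/n .
\]
Now replace the $n$ summands of $S$ by those of $S'$ one at a time, taking $Y$ to be the sum of the other $n-1$. This gives $\E[\varphi(S')]\le\E[\varphi(S)]+6\zeta$, and hence
\begin{equation}\label{eq:lindeberg}
\Pr(S'<t)\le\Pr(S<t+20\sigma)+6\zeta .
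\end{equation}
If $\sigma=w$, the proof is complete.

\emph{Step 2: The case $\sigma\ge2w$.} By minimality, $n\bar\kappa(\sigma/2)>\zeta^{-2}$. In particular $n>\zeta^{-2}$. We use the Kolmogorov--Rogozin inequality~\cite[Ch.~2]{petrov}: if every closed interval of length $h$ has $\kappa$-probability at most $1-\pi$, then every such interval has $\kappa^{*n}$-probability at most $C/\sqrt{n\pi}$.

Suppose first that $\bar\kappa(\sigma/4)\le1/2$. A closed interval of length $\sigma/4$ misses at least one of the sets $[0,\sigma/4)$ and $[\sigma/2,\infty)$. We may therefore take $h=\sigma/4$ and $\pi=\zeta^{-2}/(2n)$. Covering $[t,t+20\sigma)$ by $80$ such intervals gives $\Pr(t\le S<t+20\sigma)\le C\zeta$. Together with~\eqref{eq:lindeberg}, this proves the lemma in this case.

Suppose instead that $\bar\kappa(\sigma/4)>1/2$. By~\eqref{eq:tail}, $\bar\kappa'(\sigma/4)\ge3/8$. By Chebyshev's inequality, with probability at least $1-16/n$, at least $n/4$ summands of $S'$ are at least $\sigma/4\ge w/2$. On this event $S'\ge nw/8=t$. Hence $\Pr(S'<t)\le16\zeta^2$, which completes the proof.

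\subsection{Proof of Proposition~\ref{prop:pairs}}\label{app:pairs}
We drop the index $i$. Let $\xi$ be a real function with $\E_Q[e^\xi]\le1$, and let $S_n=\sum_{k\le n}\xi(X_k)$. We use two elementary bounds:
\begin{align}
D_H^\epsilon(P^n\|Q^n)&\ge b\qquad\text{if }P(S_n<b)\le\epsilon,\label{eq:E1}\\
D_H^\epsilon(P^n\|Q^n)&\le b-\log\big(P(S_n\le b)-\epsilon-n\|P-e^\xi Q\|\big),\label{eq:E2}
\end{align}
the second when the argument of the logarithm is positive. The first follows from Markov's inequality for the test $\ind\{S_n\ge b\}$. For the second, put $Q'=e^\xi Q$. Every test satisfies $\E_Q[\phi]\ge e^{-b}\int\phi\,\ind\{S_n\le b\}\,dQ'^n$, and $\|P^n-Q'^n\|\le n\|P-Q'\|$.

If $P_n\in\calP$ and $\Var_{P_n}[\ell]\to V$, uniform integrability gives the Lindeberg condition. Thus, under $P_n$,
\begin{equation}\label{eq:clt}
\frac1{\sqrt n}\sum_{k=1}^n\big(\ell(X_k)-\E_{P_n}[\ell]\big)\stackrel{\mathrm d}{\longrightarrow}\calN(0,V),
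\end{equation}
where $V=0$ is allowed.

For the upper bound, choose pairs with $\rho(P_n,Q_n)\le n^{-2}$ and $\Var_{P_n}[\ell]\to V_\epsilon$. Let $y>g(\epsilon)$, and apply~\eqref{eq:E2} with $\xi=\ell$ and $b=nD+y\sqrt n$. By~\eqref{eq:clt}, the argument of the logarithm tends to a positive limit. Hence $B(n,\epsilon)\le nD+y\sqrt n+O(1)$.

For the lower bound, suppose that $D_H^\epsilon(P_n^n\|Q_n^n)<nD+y\sqrt n$ along a subsequence, for some $y<g(\epsilon)$ and some pairs $(P_n,Q_n)$. After passing to a further subsequence, $\Var_{P_n}[\ell]$ converges to some $V$, and one of two cases holds.

In the first case, $\rho(P_n,Q_n)\to0$. Then $V\in[V^-,V^+]$, so $y<\sqrt V\,\Phi^{-1}(\epsilon)$. Since $\E_{P_n}[\ell]\ge D$, we get a contradiction from~\eqref{eq:clt} and~\eqref{eq:E1} with $\xi=\ell$.

In the second case, $\rho(P_n,Q_n)\ge4\theta$ for a constant $\theta\in(0,1)$. If $\E_{P_n}[\ell]\ge D+2\theta$, put $\xi_n=\ell$. Otherwise $Q'=e^\ell Q_n$ satisfies $\|P_n-Q'\|\ge2\theta$. Since $Q'$ has mass at most one, there is a set $W$ with $P_n(W)-Q'(W)\ge\theta$. In this situation put
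\[
\xi_n=\ell+\log\Big(1+\frac\theta2\big(\ind_W-Q'(W)\big)\Big).
\]
Then $\E_{Q_n}[e^{\xi_n}]=Q'(\calX)+\frac\theta2Q'(W)(1-Q'(\calX))\le1$. The inequality $\log(1+x)\ge x-x^2$ for $|x|\le1/2$ gives $\E_{P_n}[\xi_n]\ge D+\theta^2/4$. For either choice of $\xi_n$, the variances are bounded. Chebyshev's inequality and~\eqref{eq:E1} now give $D_H^\epsilon(P_n^n\|Q_n^n)\ge n(D+\theta^2/8)$ for large $n$, again a contradiction.

\subsection{Proof of Theorem~\ref{thm:log}}\label{app:log}
Any one member of $\Gamma_1$ dominates both families, so (A2) holds. Implied constants depend only on $(L,D_*,\epsilon)$, and $n$ is large. Write $\Psi=\Psi_i(n,\epsilon)$.

Call a pair $(P,Q)$ \emph{regular} if its members are mutually absolutely continuous, $\ell=\log(dP/dQ)$ is bounded by $L$, and $D(P\|Q)\ge D_*$. The pairs in $\calP\times\calQ$ are regular, and so are the labelled pairs of Appendix~\ref{app:bench}. For a regular pair, Taylor's theorem gives
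\[
1=\E_P[e^{-\ell}]\le e^{-D_*}+\tfrac12e^LV(P\|Q).
\]
So $V(P\|Q)$ lies in a fixed compact subset of $(0,\infty)$. The Berry--Esseen theorem, together with~\eqref{eq:E1} and~\eqref{eq:E2} for $\xi=\ell$, gives
\begin{equation}\label{eq:BE}
D_H^{\epsilon'}(P^n\|Q^n)=nD(P\|Q)+\sqrt{nV(P\|Q)}\,\Phi^{-1}(\epsilon)+O(\log n),
\end{equation}
uniformly over regular pairs and $|\epsilon'-\epsilon|\le n^{-1/2}$. Hence $B_i(n,\epsilon')=\Psi+O(\log n)$, and part (b) follows from Corollary~\ref{cor:constraints}(b).

For part (a), take $N=\lceil n(L+\log2n)\rceil$. Then no clipping occurs in $Z_{P,Q}$, and $|\log\psi(Z_{P,Q})-\ell_{P,Q}|\le2/n$. Let $\mu(\kappa)$ and $\varsigma(\kappa)$ be the mean and standard deviation of $\log\psi$ under $\kappa$. A labelled pair has $D_H^\epsilon\ge B_i(n,\epsilon)$, because a test may ignore the labels. Applying~\eqref{eq:BE} to labelled pairs and passing to limits, we find that every $\kappa\in K$ satisfies
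\begin{equation}\label{eq:meanvar}
n\mu(\kappa)+\sqrt n\,\varsigma(\kappa)\,\Phi^{-1}(\epsilon)\ge\Psi-O(\log n),
\end{equation}
with $\varsigma(\kappa)$ bounded away from $0$ and $\infty$.

Apply Lemma~\ref{lem:reduce} with $v_1(z)=z/N$, $v_2=v_1^2$, $\eta=n^{-2}$ and $\gamma=1-\eta$. Then $m=5$ and $\log|\calS|=O(\log n)$. For each $P\in\calP$, the resulting law $\kappa'=Ps$ has $\mu$ and $\varsigma$ within $O(1/n)$ of those of some $\kappa\in K$. It therefore also satisfies~\eqref{eq:meanvar}. Since $|\log\psi|=O(\log n)$ on $\calZ$, the Berry--Esseen error for $\kappa'$ is $O(n^{-1/2}\log n)$. For a large enough constant $c'$, i.i.d.\ variables $Z_k\sim\kappa'$ thus satisfy
\[
\Pr\Big(\sum_{k=1}^n\log\psi(Z_k)<\Psi-c'\log n\Big)\le\epsilon-n^{-1/2}.
\]
The argument for~\eqref{eq:derand}, with $\zeta=n^{-1/2}$, gives
\[
P\Big(\sum_{k=1}^n\log f_s(X_k)<\Psi-(c'+\tfrac12)\log n\Big)\le\epsilon .
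\]
Now use the stopping rule of Section~\ref{sec:ach} with
\[
M_k^{(i)}=\frac1{|\calS|}\sum_{s\in\calS}\prod_{l\le k}f_s(X_l),\qquad A_i=\Psi-(c'+\tfrac12)\log n-\log|\calS|,
\]
constructed for both values of $i$. It stops by time $n$ with probability at least $1-\epsilon$, and its error probabilities are at most $e^{-A_i}$. Restarting after every $n$ observations, as in the proof of Corollary~\ref{cor:constraints}(a), completes the proof.

\end{document}
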